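\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Oscillations for $k$-free numbers]{Oscillations in the distribution of $k$-free numbers without computing zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-free numbers, oscillations, almost periodic functions}
\subjclass[2020]{Primary: 11N25; Secondary: 11M26}

\begin{abstract}
Let $R_k(x)$ be the number of $k$-free integers up to $x$, minus $x/\zeta(k)$.
Mossinghoff, Oliveira e Silva, and Trudgian proved that $R_k(x)/x^{1/2k}$ oscillates beyond $\pm3$ for $2\leq k\leq5$, and beyond $\pm0.74969$ for large $k$, by means of extensive lattice computations with zeros of the zeta function.
We give a short proof of the second statement that uses no numerical information about the zeros, and we strengthen it: the oscillations exceed $3/4$ for every $k\geq2$, exceed $3$ for $k\geq300$, and exceed $0.15\sqrt{k}$ for large $k$.
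All of the arithmetic can be checked by hand.
We do not recover the constant $3$ for $2\leq k\leq5$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Fix an integer $k\geq2$.
A positive integer is \textit{$k$-free} when no $k$th power of a prime divides it.
Write $Q_k(x)$ for the number of such integers up to $x$, and for $x>0$ put
\[
R_k(x)=Q_k(x)-\frac{x}{\zeta(k)}.
\]
An elementary argument gives $R_k(x)=O(x^{1/k})$, and Montgomery and Vaughan \cite{MV81} lowered the exponent to $1/(k+1)+\epsilon$ on the Riemann hypothesis.
The true exponent is expected to be $1/2k$.

Our concern is with lower bounds.
Evelyn and Linfoot \cite{EL} proved in 1931 that $R_k(x)=\Omega(x^{1/2k})$.
In 1966 Stark \cite{Stark} obtained explicit constants for both signs from the first two zeros of $\zeta(s)$; for $k=2$ his constant is $0.0657$.
To state later results, we define
\[
L_k^{+}=\limsup_{x\to\infty}\frac{R_k(x)}{x^{1/2k}},\qquad
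L_k^{-}=-\liminf_{x\to\infty}\frac{R_k(x)}{x^{1/2k}}.
\]
A conjecture of Meng \cite{Meng} predicts that both are infinite.
The best bounds we know of are those of Mossinghoff, Oliveira e Silva, and Trudgian \cite[Thm.~1]{MOT}:
\begin{align}
L_k^{\pm}&>3 &&\text{for $2\leq k\leq5$},\label{eqnSmall}\\
L_k^{\pm}&>0.74969 &&\text{for all sufficiently large $k$}.\label{eqnLarge}
\end{align}
Their proof verifies that certain sets of zeros satisfy no linear relations with small integer coefficients, as Best and Trudgian \cite{BT} had done for the Mertens function.
This took about $4.7$ core-years.
The bound \eqref{eqnLarge} alone rests on $3241$ lattice reductions, each in dimension at least $320$, with zeros known to $9100$ bits.

In this article we show that \eqref{eqnLarge} needs no such computation, and that its constant may be replaced by one tending to infinity with $k$.

\begin{thm}\label{thmLarge}
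We have $L_k^{\pm}>3/4$ for $k\geq7$, and $L_k^{\pm}>3$ for $k\geq300$.
In addition,
\[
L_k^{\pm}>0.15\sqrt{k}
\]
for all sufficiently large $k$.
\end{thm}

\begin{thm}\label{thmSmall}
We also have $L_k^{\pm}>3/4$ for $2\leq k\leq6$.
\end{thm}

These results fall short of the full theorem of \cite{MOT}.
They contain \eqref{eqnLarge}, now for every $k\geq2$, but they do not contain \eqref{eqnSmall}: for $2\leq k\leq5$ we prove the constant $3/4$ in place of $3$.
For \eqref{eqnSmall} we have no simpler proof than the one in \cite{MOT}.

The argument has two steps.
The first shows that, up to a small correction, any one value of $R_k(x)/x^{1/2k}$ is a lower bound for its limit superior and an upper bound for its limit inferior.
This principle grows out of work of Ingham \cite{Ingham}.
Jurkat \cite{Jurkat} applied it to the Mertens function; see also Anderson and Stark \cite{AS}.
The second step constructs one good value of $x$.
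When $k$ is large the numbers $1^k,2^k,\ldots,N^k$ grow so quickly that the fractional parts of $x/d^k$ can be prescribed almost freely, by the classical method of nested intervals for lacunary sequences.
The closest precedent for $k$-free numbers lies in the study of their Schnirelmann density \cite{DS,EHS,Orr}, where the minimum of $Q_k(n)/n$ is located a little below $6^k$.
What appears to be new is the combination of the two steps, with $N$ as large as $k/3$.

The article is arranged as follows.
Section~\ref{secAP} proves the analytic principle.
Section~\ref{secLower} gives the construction and proves Theorem~\ref{thmLarge}.
Section~\ref{secSmall} proves Theorem~\ref{thmSmall} and explains the difficulty in reaching \eqref{eqnSmall}.

\section{Almost periodicity and oscillations}\label{secAP}

Throughout, $\eta=\pm1$ is a sign, and $L_k^\eta$ stands for $L_k^+$ or $L_k^-$ accordingly.
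We write $w=\sigma+it$, and $\int_{(c)}$ denotes integration up the line $\sigma=c$.
Besides textbook properties of $\zeta$ and $\Gamma$, we use the following two results.
\begin{itemize}
\item Landau's theorem \cite[Lem.~15.1]{MV07}: if $f\geq0$ is bounded and Riemann integrable on finite intervals, and $\int_0^\infty f(u)e^{-wu}\,du$ has finite abscissa of convergence $\sigma_c$, then the function it defines is singular at $w=\sigma_c$.
\item There is a constant $b$ such that every interval $(T,T+1)$ with $T$ large contains a $t$ for which $\abs{\zeta(\sigma+it)}>t^{-b}$ throughout $-1\leq\sigma\leq2$ \cite[Thm.~9.7]{Titch}.
\end{itemize}

The $k$-free integers have Dirichlet series $\zeta(s)/\zeta(ks)$, so for $\sigma>k$,
\begin{equation}\label{eqnH}
\int_0^\infty Q_k(e^{ku})e^{-wu}\,du=H(w),\quad\text{where}\quad H(w)=\frac{\zeta(w/k)}{w\zeta(w)}.
\end{equation}
The residues of $H$ at $w=k$ and $w=0$ are $1/\zeta(k)$ and $1$.
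The trivial zeros of $\zeta(w)$ enter through the function
\[
T_k(y)=\frac{1}{2\pi i}\int_{(-1)}H(w)y^w\,dw,
\]
which we first bound uniformly in $k$.

\begin{lem}\label{lemT}
The integral defining $T_k(y)$ converges absolutely, and for $y\geq3$,
\begin{equation}\label{eqnT}
-\frac{10}{y^2-4}<T_k(y)<\frac{33}{y^2(y^2-4)}.
\end{equation}
\end{lem}

\begin{proof}
Let $n$ be an odd positive integer.
On the line $\sigma=-n$, the functional equation and Stirling's formula give
\[
\abs{\zeta(w)}\geq c^{-n}\abs{w}^{n+1/2},\qquad \abs{\zeta(w/k)}\leq c^{n}\abs{w}^{n/k+1/2},
\]
where $c$ depends only on $k$.
Thus $\abs{H(w)}\leq c^{2n}\abs{w}^{-1-n/2}$ there.
This proves the absolute convergence, and shows that $\int_{(-n)}H(w)y^w\,dw\to0$ as $n\to\infty$.
Likewise $H(w)\to0$ uniformly in each strip $-n\leq\sigma\leq-1$ as $\abs{t}\to\infty$.
Hence $T_k(y)$ is the sum of the residues at $-2,-4,\ldots$\,.
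Since $\zeta'(-2j)=\frac12(-1)^j(2j)!\,\zeta(2j+1)(2\pi)^{-2j}$, we obtain
\[
T_k(y)=\sum_{j=1}^\infty\frac{(-1)^{j-1}\zeta(-2j/k)}{j\,(2j)!\,\zeta(2j+1)}\left(\frac{2\pi}{y}\right)^{2j}.
\]

For $0<a\leq j$, insert $\abs{\sin(\pi a/2)}\leq\pi a/2$ and $\zeta(1+a)\leq1+1/a$ into the functional equation, and use the log-convexity of $\Gamma$.
This gives
\[
\abs{\zeta(-a)}\leq\frac{\Gamma(2+a)}{2(2\pi)^a}\leq\frac12\max\left\{1,\frac{(j+1)!}{(2\pi)^j}\right\}\leq\frac{j!}{2}.
\]
The $j$th term of the series is therefore at most
\[
\frac{(j-1)!}{2\,(2j)!}\left(\frac{2\pi}{y}\right)^{2j}\leq3\left(\frac{\pi^2}{3y^2}\right)^j
\]
in absolute value; the two sides agree for $j=1$, and $j/((2j+1)(2j+2))\leq1/12$.
Summing over $j\geq1$ gives the lower bound in \eqref{eqnT}.
The first term is negative, as $\zeta(-2/k)<0$, so summing over $j\geq2$ gives the upper bound.
\end{proof}

We can now prove a version for $R_k(x)$ of the principle of Ingham and Jurkat.

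\begin{prop}\label{propOne}
For every $k\geq2$, each sign $\eta$, and every real $y\geq3$,
\begin{equation}\label{eqnOne}
L_k^\eta\geq\frac{\eta\bigl(R_k(y^k)-1-T_k(y)\bigr)}{\sqrt{y}}.
\end{equation}
\end{prop}

\begin{proof}
Put $A(u)=R_k(e^{ku})e^{-u/2}$ for real $u$, so that $L_k^\eta=\limsup_{u\to\infty}\eta A(u)$.
We may suppose that $L_k^\eta<\infty$.
Then $\eta A(u)\leq C$ on $\mathbb{R}$ for some constant $C$.

We begin by locating the poles of $H$.
By \eqref{eqnH}, for $\sigma>k$ we have
\[
\Phi(w):=\int_0^\infty\bigl(C-\eta A(u)\bigr)e^{-(w-\frac12)u}\,du
=\frac{C}{w-\frac12}-\eta\left(H(w)-\frac{1}{\zeta(k)(w-k)}\right).
\]
The right side is analytic at each real $w>1/2$.
By Landau's theorem the integral converges for $\sigma>1/2$, so $w=k$ is the only pole of $H$ in that half-plane.
Moreover $\abs{\Phi(\sigma+it)}\leq\Phi(\sigma)$, and $(\sigma-\frac12)\Phi(\sigma)\to C$ as $\sigma\to\frac12$.
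Hence every pole $\frac12+i\gamma$ of $H$ is simple, with residue $r_\gamma$ satisfying $\abs{r_\gamma}\leq C$.

The Riemann hypothesis follows, by a form of an argument credited to Conrad in \cite{MOT}.
If it failed, we could choose a zero $\rho$ off the critical line with least positive ordinate, and by symmetry with $\Re\rho>1/2$.
The point $\rho/k$ lies off the line and has smaller positive ordinate, so $\zeta(\rho/k)\neq0$.
Then $\rho$ is a pole of $H$, which is impossible.
Thus the poles of $H$ in $\sigma\geq-1$ are $k$, $0$, and the points $\frac12+i\gamma$.

For $\epsilon>0$, let $A_\epsilon$ be the convolution of $A$ with $g_\epsilon(v)=(4\pi\epsilon)^{-1/2}e^{-v^2/4\epsilon}$, and put
\[
K_\epsilon(w,u)=\exp\bigl((w-\tfrac12)u+\epsilon(w-\tfrac12)^2\bigr).
\]
Since $\int_{\mathbb{R}}g_\epsilon(v)e^{-sv}\,dv=e^{\epsilon s^2}$, Laplace inversion in \eqref{eqnH} gives
\[
A_\epsilon(u)=\frac1{2\pi i}\int_{(k+1)}H(w)K_\epsilon(w,u)\,dw-\frac{K_\epsilon(k,u)}{\zeta(k)}.
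\]
We move the contour to $\sigma=-1$, crossing at heights where $1/\zeta(w)$ is bounded by a power of $\abs{t}$.
The Gaussian decay of $K_\epsilon$ disposes of the horizontal segments, and the residue at $k$ cancels the last term.
We find that
\begin{equation}\label{eqnExplicit}
A_\epsilon(u)=B_\epsilon(u)+e^{\epsilon/4-u/2}+\frac1{2\pi i}\int_{(-1)}H(w)K_\epsilon(w,u)\,dw,
\end{equation}
where
\[
B_\epsilon(u)=\sum_\gamma r_\gamma e^{-\epsilon\gamma^2}e^{i\gamma u}.
\]
This series converges absolutely, because $\abs{r_\gamma}\leq C$ and $\zeta$ has $O(T\log T)$ nontrivial zeros up to height $T$.

By Dirichlet's approximation theorem there are numbers $\tau_n\geq n$ such that $\abs{e^{i\gamma\tau_n}-1}<1/n$ whenever $\abs{\gamma}\leq n$.
Then $B_\epsilon(u+\tau_n)\to B_\epsilon(u)$.
The last two terms of \eqref{eqnExplicit} tend to $0$ as $u\to\infty$, so for every real $u$,
\[
\eta B_\epsilon(u)=\lim_{n\to\infty}\eta A_\epsilon(u+\tau_n)\leq L_k^\eta.
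\]
The inequality is Fatou's lemma, which applies since $\eta A\leq C$.

Finally, take $u=\log y$ with $y^k$ not an integer, and let $\epsilon\to0$ in \eqref{eqnExplicit}.
The left side tends to $R_k(y^k)/\sqrt{y}$, and by dominated convergence the last two terms tend to $(1+T_k(y))/\sqrt{y}$.
This proves \eqref{eqnOne} for such $y$, and right-continuity gives it for the rest.
\end{proof}

\section{Lower bounds on oscillations}\label{secLower}

It remains to exhibit one large value of $\eta R_k(x)$.
Let $\mu$ be the M\"obius function and $\{\cdot\}$ the fractional part.
The identities
\begin{equation}\label{eqnQ}
Q_k(x)=\sum_{d\geq1}\mu(d)\left\lfloor\frac{x}{d^k}\right\rfloor,\qquad \frac1{\zeta(k)}=\sum_{d\geq1}\frac{\mu(d)}{d^k}
\end{equation}
show that
\begin{equation}\label{eqnFrac}
\eta R_k(x)=\sum_{d\geq1}\bigl(-\eta\mu(d)\bigr)\left\{\frac{x}{d^k}\right\}.
\end{equation}
We therefore want $\{x/d^k\}$ to be near $1$ when $\mu(d)=-\eta$, and near $0$ when $\mu(d)=\eta$.

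\begin{lem}\label{lemNested}
Let $N$ be a positive integer with $\mu(N)=-\eta$.
Let $d_1<\cdots<d_n=N$ be the square-free integers up to $N$, and let $m$ be the number of them with $\mu(d_i)=-\eta$.
Suppose that $\delta_1,\ldots,\delta_n\in(0,1)$ satisfy
\begin{equation}\label{eqnDelta}
\delta_{i+1}\geq(1+\delta_i)(d_i/d_{i+1})^k\qquad(1\leq i<n).
\end{equation}
Then some $x$ with $(1-\delta_n)N^k\leq x<N^k$ satisfies $\eta R_k(x)\geq m-\Delta-E$, where
\[
\Delta=\sum_{i=1}^n\delta_i,\qquad E=\sum_{\substack{d>N\\ \mu(d)=\eta}}\left(\frac Nd\right)^k.
\]
\end{lem}

\begin{proof}
Let $J_i=[1-\delta_i,1)$ if $\mu(d_i)=-\eta$, and $J_i=[0,\delta_i)$ otherwise.
The set of $x$ with $\{x/d_i^k\}\in J_i$ consists of half-open intervals of length $\delta_id_i^k$, repeating with period $d_i^k$.
Any interval $[a,b)$ of length at least $(1+\delta_i)d_i^k$ contains one of them.
Starting from $I_n=[(1-\delta_n)N^k,N^k)$, we may thus use \eqref{eqnDelta} to choose intervals $I_n\supseteq I_{n-1}\supseteq\cdots\supseteq I_1$, where $I_i$ has length $\delta_id_i^k$ and $\{x/d_i^k\}\in J_i$ on $I_i$.

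Take $x\in I_1$.
In \eqref{eqnFrac}, the term $d=d_i$ is at least $1-\delta_i$ if $\mu(d_i)=-\eta$, and at least $-\delta_i$ otherwise.
A term with $d>N$ is negative only when $\mu(d)=\eta$, and is then at least $-(N/d)^k$.
\end{proof}

We apply Proposition~\ref{propOne} at $y=x^{1/k}$, which lies in $[(1-\delta_n)^{1/k}N,N)$.
If $y\geq3$ and $\theta\geq\eta T_k(y)$, we obtain
\begin{equation}\label{eqnMain}
L_k^\eta\geq\frac{m-\eta-\Delta-E-\theta}{\sqrt N},
\end{equation}
provided the numerator is positive.
Lemma~\ref{lemT} supplies $\theta$, and to bound $E$ we use
\begin{equation}\label{eqnTail}
\sum_{d\geq D}\left(\frac Nd\right)^k\leq\left(\frac ND\right)^k\left(1+\frac{D}{k-1}\right).
\end{equation}
Condition \eqref{eqnDelta} and these bounds for $E$, $y$, and $\theta$ only improve as $k$ increases.
Also $(d_{i+1}/d_i)^k\geq(1-1/N)^{-k}\geq e^{k/N}$, so a constant choice $\delta_i=\delta$ satisfies \eqref{eqnDelta} whenever
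\begin{equation}\label{eqnUniform}
e^{k/N}\geq1+1/\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmLarge}]
Suppose first that $k\geq7$.
To $d_i=1,2,3,5,6,7$ we assign
\[
\delta_i=0.001,\ 0.008,\ 0.06,\ 0.03,\ 0.288,\ 0.438,
\]
which satisfy \eqref{eqnDelta} for $k=7$.
For $\eta=1$ take $N=7$.
Then $y>6$, and $E$ involves only $d=10$ and $d\geq14$.
For $\eta=-1$ take $N=6$.
Then $y>5.7$, and $E$ involves only $d=7$ and $d\geq11$.
Using \eqref{eqnT} and \eqref{eqnTail} we get the first two rows of Table~\ref{tblLarge}.

Suppose next that $k\geq300$.
For $\eta=1$ take $N=114$ and $\delta=0.08$.
Here $n=72$, $m=39$, $y>113$, and $E$ involves only $d\geq115$.
For $\eta=-1$ take $N=95$ and $\delta=0.045$.
Here $n=60$, $m=31$, $y>94$, and $E$ involves only $d\geq97$.
Both choices satisfy \eqref{eqnUniform}, and they give the last two rows of the table.

Finally, let $k\to\infty$, and let $N$ be the largest integer up to $k/3$ with $\mu(N)=-\eta$.
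Since $e^3>20$, we may take $\delta=1/19$.
By the prime number theorem, $\mu$ takes each of the values $\pm1$ on a set of density $3/\pi^2$.
Hence $N\sim k/3$, $m\sim3N/\pi^2$, and $n\sim6N/\pi^2$, while $E$ and $\theta$ are $O(1)$.
Now \eqref{eqnMain} gives
\[
L_k^\eta\geq\left(\frac{3}{\pi^2}\cdot\frac{17}{19}+o(1)\right)\sqrt{\frac k3}=\bigl(0.157\ldots+o(1)\bigr)\sqrt k.\qedhere
\]
\end{proof}

\begin{table}[tb]
\caption{Parameters in \eqref{eqnMain}. The entries for $E$ and $\theta$ are rounded up, and those in the last column are rounded down.}\label{tblLarge}
\begin{tabular}{crrrlllc}\hline
Range & $\eta$ & $N$ & $m$ & $\Delta$ & $E$ & $\theta$ & Bound on $L_k^\eta$\\\hline
$k\geq7$ & $1$ & $7$ & $4$ & $0.825$ & $0.109$ & $0.029$ & $0.769$\\
$k\geq7$ & $-1$ & $6$ & $2$ & $0.387$ & $0.381$ & $0.352$ & $0.767$\\
$k\geq300$ & $1$ & $114$ & $39$ & $5.76$ & $0.101$ & $0.001$ & $3.009$\\
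$k\geq300$ & $-1$ & $95$ & $31$ & $2.7$ & $0.003$ & $0.002$ & $3.005$\\\hline
\end{tabular}
\end{table}

\section{Computations for small $k$}\label{secSmall}

For the five remaining values of $k$ we name a suitable $x$ directly.

\begin{proof}[Proof of Theorem~\ref{thmSmall}]
Let $x>3^k$ be an integer and put $y=x^{1/k}$.
We apply Proposition~\ref{propOne} and Lemma~\ref{lemT} at $x$ when $\eta=1$, and take the limit from the left at $x$ when $\eta=-1$.
Set $Q=Q_k(x)$ in the first case and $Q=Q_k(x-1)$ in the second, and let $R=Q-x/\zeta(k)$.
The respective bounds are
\[
L_k^+\geq\frac1{\sqrt y}\left(R-1-\frac{33}{y^2(y^2-4)}\right),\qquad
L_k^-\geq\frac1{\sqrt y}\left(1-R-\frac{10}{y^2-4}\right).
\]
Table~\ref{tblSmall} lists a choice of $x$ for each $k$ and each sign, with $Q$ computed from \eqref{eqnQ}.
For instance, when $k=4$, $\eta=-1$, and $x=2513$, we have
\[
Q=2512-157-31-4+1-1=2320,\qquad R=-1.857\ldots,
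\]
so that $L_4^->(2.857-0.217)/2.661>0.99$.
Every bound in the table exceeds $3/4$.
\end{proof}

\begin{table}[tb]
\caption{Values of $x$ used for Theorem~\ref{thmSmall}. Decimals are truncated.}\label{tblSmall}
\begin{tabular}{c|rrrc|rrrc}\hline
&\multicolumn{4}{c|}{$\eta=1$}&\multicolumn{4}{c}{$\eta=-1$}\\
$k$ & $x$ & $Q$ & $R$ & Bound & $x$ & $Q$ & $R$ & Bound\\\hline
$2$ & $1663$ & $1017$ & $6.017$ & $0.78$ & $381$ & $229$ & $-2.620$ & $0.81$\\
$3$ & $239$ & $202$ & $3.174$ & $0.86$ & $379$ & $314$ & $-1.292$ & $0.77$\\
$4$ & $1855$ & $1717$ & $3.094$ & $0.80$ & $2513$ & $2320$ & $-1.857$ & $0.99$\\
$5$ & $9215$ & $8890$ & $3.170$ & $0.86$ & $6337$ & $6110$ & $-1.322$ & $0.82$\\
$6$ & $109311$ & $107451$ & $3.469$ & $0.93$ & $31361$ & $30825$ & $-1.376$ & $0.84$\\\hline
\end{tabular}
\end{table}

Several of these points are borrowed from earlier work.
Those with $\eta=-1$ and $k\geq3$ come from the known minima of $Q_k(n)/n$ \cite{DS,Orr}.
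The value $239$ appears in \cite{MOT}, and $1663$ was suggested by the range of validity of an explicit estimate of Cohen and Dress \cite{CD}.

Larger values of $x$ do somewhat better.
Proposition~\ref{propOne} turns the extreme values of $R_2(x)$ and $R_3(x)$ tabulated in \cite[\S\S4--5]{MOT} into the bounds
\[
L_2^+>1.01,\quad L_2^->1.12,\quad L_3^+>1.25,\quad L_3^->1.13.
\]
In principle the proposition loses nothing, since the limit superior of the right side of \eqref{eqnOne} is $L_k^\eta$.
However, \cite[Thms.~2 and~3]{MOT} show that $\abs{R_k(x)}<1.28x^{1/2k}$ for $k=2,3$ and $x\leq10^{18}$, so the right side of \eqref{eqnOne} stays below $2.3$ in that range.
A proof of \eqref{eqnSmall} along these lines would therefore need a value of $x$ beyond $10^{18}$ when $k=2$ or $3$, and we have not found a way to construct one.

\begin{thebibliography}{99}

\bibitem{AS}
R.~J. Anderson and H.~M. Stark.
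\newblock Oscillation theorems.
\newblock {\em Lecture Notes in Math.}, 899:79--106, 1981.

\bibitem{BT}
D.~G. Best and T.~S. Trudgian.
\newblock Linear relations of zeroes of the zeta-function.
\newblock {\em Math. Comp.}, 84(294):2047--2058, 2015.

\bibitem{CD}
H. Cohen and F. Dress.
\newblock Estimations num\'eriques du reste de la fonction sommatoire relative aux entiers sans facteur carr\'e.
\newblock {\em Publ. Math. Orsay}, 88-02:73--76, 1988.

\bibitem{DS}
P.~H. Diananda and M.~V. Subbarao.
\newblock On the Schnirelmann density of the $k$-free integers.
\newblock {\em Proc. Amer. Math. Soc.}, 62:7--10, 1977.

\bibitem{EHS}
P. Erd\H{o}s, G.~E. Hardy, and M.~V. Subbarao.
\newblock On the Schnirelmann density of $k$-free integers.
\newblock {\em Indian J. Math.}, 20:45--56, 1978.

\bibitem{EL}
C.~J.~A. Evelyn and E.~H. Linfoot.
\newblock On a problem in the additive theory of numbers IV.
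\newblock {\em Ann. of Math. (2)}, 32:261--270, 1931.

\bibitem{Ingham}
A.~E. Ingham.
\newblock On two conjectures in the theory of numbers.
\newblock {\em Amer. J. Math.}, 64:313--319, 1942.

\bibitem{Jurkat}
W.~B. Jurkat.
\newblock On the Mertens conjecture and related general $\Omega$-theorems.
\newblock {\em Analytic Number Theory}, Proc. Sympos. Pure Math., vol.~24, Amer. Math. Soc., Providence, 1973, 147--158.

\bibitem{Meng}
X. Meng.
\newblock The distribution of $k$-free numbers and the derivative of the Riemann zeta-function.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 162(2):293--317, 2017.

\bibitem{MV81}
H.~L. Montgomery and R.~C. Vaughan.
\newblock The distribution of squarefree numbers.
\newblock {\em Recent Progress in Analytic Number Theory}, vol.~1, Academic Press, London, 1981, 247--256.

\bibitem{MV07}
H.~L. Montgomery and R.~C. Vaughan.
\newblock {\em Multiplicative Number Theory I. Classical Theory}.
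\newblock Cambridge Univ. Press, Cambridge, 2007.

\bibitem{MOT}
M.~J. Mossinghoff, T. Oliveira e Silva, and T.~S. Trudgian.
\newblock The distribution of $k$-free numbers.
\newblock {\em Math. Comp.}, 90:907--929, 2021. arXiv:1912.04972.

\bibitem{Orr}
R.~C. Orr.
\newblock On the Schnirelmann density of the sequence of $k$-free integers.
\newblock {\em J. London Math. Soc.}, 44:313--319, 1969.

\bibitem{Stark}
H.~M. Stark.
\newblock On the asymptotic density of the $k$-free integers.
\newblock {\em Proc. Amer. Math. Soc.}, 17:1211--1214, 1966.

\bibitem{Titch}
E.~C. Titchmarsh.
\newblock {\em The Theory of the Riemann Zeta-Function}, 2nd ed.
\newblock Oxford Univ. Press, New York, 1986.

\end{thebibliography}
\end{document}
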